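\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Def}{\overset{\mathrm{def}}{=}}

\title{On Otabe's purely inseparable analogue of the Abhyankar Conjecture: a short proof of his theorem}
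\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. Otabe realized three families of finite local group schemes as quotients of Nori's fundamental group scheme of an affine curve over $k$: nilpotent groups subject to a bound on their characters, Frobenius kernels of simply connected semi-simple groups, and, for $p=2$, Frobenius kernels of $\GL_2$. We give a short proof of this theorem. All the Frobenius kernels are treated by one argument on tangent spaces and one explicit formula, which also covers $\GL_l$ for every $l$ and every $p$.
\end{abstract}

\section{Introduction}

\subsection{Finite local quotients of Nori's group scheme}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $U$ be a smooth connected affine curve over $k$. Nori \cite{no82} attached to $U$ a profinite $k$-group scheme $\pi^N(U)$, which governs torsors under finite group schemes in the way that the \'etale fundamental group governs Galois coverings. Besides finite groups, it has quotients which are \textit{local}, that is, connected. Examples of finite local group schemes are $\alpha_p$, $\mu_p$ and, for a smooth affine group $\Sigma$, the kernel $\Sigma_{(r)}$ of the $r$-th relative Frobenius homomorphism $F^{(r)}:\Sigma^{(-r)}\to\Sigma$.

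\subsection{Main results}

Write $X$ for the smooth compactification of $U$, $n>0$ for the number of points of $X\setminus U$, and $\gamma$ for the $p$-rank of the Jacobian of $X$. Put $\X(G)\Def\Hom(G,\G_m)$. Otabe observed that the character group of a finite local quotient of $\pi^N(U)$ embeds into $(\Q_p/\Z_p)^{\oplus\gamma+n-1}$, and he asked about the converse.

\begin{ques}\label{ques}(\cite[Question 3.3]{ot18})
Is every finite local $k$-group scheme $G$ with $\X(G)\hookrightarrow(\Q_p/\Z_p)^{\oplus\gamma+n-1}$ a quotient of $\pi^N(U)$?
\end{ques}

Our purpose is to give a short proof of the following partial answer.

\begin{thm}\label{thm:main}
(1) A finite local nilpotent $k$-group scheme $G$ is a quotient of $\pi^N(U)$ whenever $\X(G)$ embeds into $(\Q_p/\Z_p)^{\oplus\gamma+n-1}$.\\
(2) If $\Sigma$ is a simply connected semi-simple group over $k$, then $\Sigma_{(r)}$ is a quotient of $\pi^N(\A^1_k)$ for all $r>0$.\\
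(3) The group scheme $\GL_{l(r)}$ is a quotient of $\pi^N(\G_m)$ for all $l,r>0$.
\end{thm}

This is the main theorem of \cite{ot18} (Theorem 1.2 there), except that (3) is proved there only for $p=l=2$.

Here is the idea for (2) and (3). Pull back the torsor $F^{(r)}:\Sigma^{(-r)}\to\Sigma$ along a curve $f:U\to\Sigma$. If the result reduces to a subgroup scheme $H\subsetneq\Sigma_{(r)}$, then $f$ lifts through the inseparable map $\Sigma^{(-r)}/H\to\Sigma$, whose differential is not surjective. This is impossible if $f$ passes through the identity several times, in directions which span $\Lie(\Sigma)$. Such a curve is easily written down; see (\ref{eq:f}).

Section \ref{sec:criterion} contains this tangent criterion. We prove (1) in Section \ref{sec:nilpotent}, and (2) and (3) in Section \ref{sec:frobenius}. No result of \cite{ot18} is used in the proofs.

\subsection{The Abhyankar Conjecture and earlier work}

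Question \ref{ques} is modelled on the Abhyankar Conjecture, now a theorem of Raynaud \cite{ra94} and Harbater \cite{ha94}, which determines the Galois groups of connected finite \'etale coverings of $U$. Two special cases over $\A^1_k$ had been known before. Serre \cite{se90} treated solvable groups by means of embedding problems. Nori realized $\Sigma(\F_q)$, for $\Sigma$ simply connected and semi-simple, by restricting the Lang covering to a curve (cf.~\cite{no94}, \cite[Section 3.2]{se92}). Otabe carried both methods over to local group schemes, with Frobenius in place of the Lang map, and we keep this framework.

Part (1) was later extended to solvable groups in \cite{ot19}. Otabe, Tonini and Zhang \cite{otz} realized all non-abelian simple finite local group schemes over $\A^1_k$ for $p>5$; for those of classical type they use (2). We know of no earlier proof of (2) or (3) other than the one in \cite{ot18}.

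\begin{rem}
(1) The proof of Theorem \ref{thm:main}(2) and (3) in \cite{ot18} first reduces to $r=1$ (Lemma 4.2 there). It then expresses surjectivity in the Tannakian category of generalized stratified bundles of Esnault and Hogadi \cite{eh12}. Part (2) follows from a Bertini theorem for height one torsors on affine space (Theorem 4.17), whose proof uses the Quillen--Suslin theorem. Part (3) follows from a separate computation with a $16\times16$ matrix (Theorem 4.12). Proposition \ref{prop:criterion} and formula (\ref{eq:f}) replace all of these steps. They also give explicit equations for the torsors, which were left aside for general $\Sigma$ in \cite[Remark 1.7(2)]{ot18}.\\
(2) Part (1) was already the short part of the theorem, and we claim no new method for it. Section \ref{sec:nilpotent} is a condensed form of Otabe's induction \cite[Proposition 3.4]{ot18}. We replace his description of $H^1(U,\mu_{p^m})$ by a count with Herbrand quotients, since only the order of $H^1(U,\mu_p)$ is needed.\\
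(3) For $r=1$, the role of the derivative of $f$ is to be expected: torsors under $\Sigma_{(1)}$ are described by Lie algebra valued forms, with $f^*\Sigma^{(-1)}$ corresponding to $f^{-1}df$ (Borne--Mammeri \cite{bm25}, following Artin--Milne \cite{am76} in the commutative case). Our criterion does not use this description, and it applies to every height at once.
\end{rem}

\begin{nota}
Throughout, $k$, $U$, $X$, $n$ and $\gamma$ are as above. Varieties are connected, and torsors and cohomology are taken in the fppf topology. The \textit{order} of a finite group scheme $G$ is $\dim_k k[G]$, and $G$ is \textit{nilpotent} if it has a finite central series. A homomorphism of affine group schemes is \textit{surjective} if its scheme-theoretic image is the whole target. If $f$ is a morphism defined on an open subset of $\A^1_k=\Spec k[t]$, then $f'(a)$ denotes the tangent vector $df_a(\partial/\partial t)$.
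\end{nota}

\section{Saturated torsors}\label{sec:criterion}

\subsection{Torsors and homomorphisms}

Fix $x_0\in U(k)$ and write $\pi^N(U)=\pi^N(U,x_0)$. By \cite[Chapter II]{no82}, homomorphisms from $\pi^N(U)$ to a finite $k$-group scheme $G$ correspond, functorially in $G$, to isomorphism classes of $G$-torsors over $U$ equipped with a $k$-point above $x_0$. When $G$ is local, each torsor has exactly one such point. So in this case we have a functorial bijection
\begin{equation}\label{eq:hom}
\Hom(\pi^N(U),G)\simeq H^1(U,G).
\end{equation}

\begin{definition}
A torsor over $U$ under a finite local group scheme $G$ is \textit{saturated} if (\ref{eq:hom}) matches it with a surjection $\pi^N(U)\twoheadrightarrow G$.
\end{definition}

\subsection{A tangent criterion}

We recall one fact about quotients. Suppose that a finite $k$-group scheme $H$ acts freely on a smooth affine variety $Y$. Then $Y/H=\Spec\calO(Y)^H$ is an affine variety and $Y\to Y/H$ is an $H$-torsor \cite[\S12, Theorem 1]{mu}. This map is finite and faithfully flat, and regularity descends along flat local homomorphisms \cite[Theorem 23.7]{ma}. Hence $Y/H$ is smooth of dimension $\dim Y$.

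\begin{prop}\label{prop:criterion}
Let $G$ be a finite local $k$-group scheme and $Y\to V$ a $G$-torsor, where $Y$ and $V$ are smooth affine varieties. Let $f:U\to V$ be a morphism. Suppose that, for some $v\in V(k)$, the subspaces
\begin{equation*}
df_x(T_xU),\qquad x\in U(k),\ f(x)=v,
\end{equation*}
together span $T_vV$. Then the $G$-torsor $f^*Y\to U$ is saturated.
\end{prop}

\begin{proof}
Let $H\subset G$ be the image of the homomorphism attached to $f^*Y$, and let $q:W\Def Y/H\to V$ be the projection. By the functoriality of (\ref{eq:hom}), $f^*Y$ is induced from an $H$-torsor $Q\to U$. The $H$-equivariant map $Q\to f^*Y\to Y$ descends to a morphism $g:U\to W$ with $q\circ g=f$.

The fibre $q^{-1}(v)\simeq G/H$ has a single point $w$, because $G$ is local. So $f(x)=v$ forces $g(x)=w$, and then $df_x=dq_w\circ dg_x$. By hypothesis, $dq_w:T_wW\to T_vV$ is therefore surjective. As $W$ and $V$ are smooth of the same dimension, it is also injective. Its kernel is the tangent space of the fibre $G/H$, and a finite local $k$-scheme with zero tangent space is $\Spec k$. Hence $H=G$.
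\end{proof}

\section{Nilpotent group schemes}\label{sec:nilpotent}

\subsection{Group schemes of order $p$}

We view $H^1(U,\alpha_p)$ and $\Hom(-,\alpha_p)$ as vector spaces over $k=\operatorname{End}(\alpha_p)$.

\begin{lem}\label{lem:coh}
We have $H^2(U,\alpha_p)=H^2(U,\mu_p)=0$, and
\begin{equation*}
\dim_kH^1(U,\alpha_p)=\infty,\qquad \dim_{\F_p}H^1(U,\mu_p)=\gamma+n-1.
\end{equation*}
\end{lem}

\begin{proof}
Put $R\Def\calO(U)$. We have $H^i(U,\G_a)=0$ for $i>0$ because $U$ is affine, and $H^2(U,\G_m)=0$ by Tsen's theorem \cite[III, 2.22(d), 3.7, 3.9]{mi}.

The sequence $0\to\alpha_p\to\G_a\to\G_a\to0$ gives $H^2(U,\alpha_p)=0$ and $H^1(U,\alpha_p)=R/R^p$, where $\lambda\in k$ acts as multiplication by $\lambda^p$. This space is infinite dimensional: $p$-th powers have zero differential, whereas the differential of a function can be prescribed at any finite set of points by the Chinese remainder theorem.

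Next, let $D\simeq\Z^{n-1}$ be the group of degree zero divisors supported on $X\setminus U$, and put $J\Def\Pic^0(X)$. Since $n>0$, there is an exact sequence
\begin{equation*}
0\to R^\times/k^\times\to D\to J\to\Pic(U)\to0.
\end{equation*}
The group $J$ is divisible, hence so is $\Pic(U)$. The Kummer sequence now shows that $H^2(U,\mu_p)=0$, and that $H^1(U,\mu_p)$ is an extension of $\Pic(U)[p]$ by $R^\times/R^{\times p}$. By the snake lemma, the index $h(A)\Def\dim_{\F_p}A/pA-\dim_{\F_p}A[p]$ is additive in exact sequences. As $R^\times/k^\times$ is free and $k^\times$ is divisible, we get
\begin{equation*}
\dim_{\F_p}H^1(U,\mu_p)=h(R^\times/k^\times)-h(\Pic(U))=h(D)-h(J)=n-1+\gamma.\qedhere
\end{equation*}
\end{proof}

\subsection{Central extensions}

We use two standard facts. A nontrivial commutative finite local $k$-group scheme contains $\alpha_p$ or $\mu_p$ \cite[IV, \S3]{dg}. If $C$ is a central subgroup scheme of $G$, then $H^1(U,G)\to H^1(U,G/C)\to H^2(U,C)$ is an exact sequence of pointed sets \cite[IV, 4.2.10]{gi}.

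\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Put $\pi\Def\pi^N(U)$. We argue by induction on the order of $G$, and may assume $G\neq1$. The center of $G$ is then nontrivial, so it contains a subgroup $C$ isomorphic to $\alpha_p$ or $\mu_p$. Since $\X(G/C)\subset\X(G)$, induction provides a surjection $\pi\twoheadrightarrow G/C$. Since $H^2(U,C)=0$, it lifts to a homomorphism $\phi:\pi\to G$. Let $H$ be the image of $\phi$. If $C\subset H$, then $H=G$ and we are done. Otherwise $H\cap C=1$, and so $G=H\times C$.

In the latter case, Lemma \ref{lem:coh} and (\ref{eq:hom}) show that
\begin{equation*}
\phi^*:\Hom(H,C)\to\Hom(\pi,C)
\end{equation*}
is not surjective. Indeed, if $C=\alpha_p$, this map is $k$-linear and its source is a subspace of the finite dimensional space $k[H]$. If $C=\mu_p$, then $\Hom(H,\mu_p)\oplus\Z/p\Z=\X(G)[p]$ has dimension at most $\gamma+n-1$.

Choose $\chi:\pi\to C$ outside the image of $\phi^*$. The image of $(\phi,\chi):\pi\to H\times C$ maps onto $H$ and is not the graph of a homomorphism $H\to C$. Hence it contains $C$, and so it equals $G$.
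\end{proof}

\section{Frobenius kernels}\label{sec:frobenius}

For a smooth connected affine group $\Sigma$, the homomorphism $F^{(r)}:\Sigma^{(-r)}\to\Sigma$ is faithfully flat. It is therefore a $\Sigma_{(r)}$-torsor to which Proposition \ref{prop:criterion} applies. We will take $v=1$, so that $T_v\Sigma=\Lie(\Sigma)$.

\subsection{Additive one-parameter subgroups}

The next lemma is standard. The same reduction to $\SL_2$ appears in \cite[Remark 3.7(4)]{ot18}.

\begin{lem}\label{lem:span}
Let $\Sigma$ be a simply connected semi-simple group over $k$. There are homomorphisms $u_1,\dots,u_d:\G_a\to\Sigma$ such that $u_1'(0),\dots,u_d'(0)$ span $\Lie(\Sigma)$ as a vector space.
\end{lem}

\begin{proof}
In every characteristic, the matrices
\begin{equation*}
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}
\end{equation*}
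form a basis of $\Lie(\SL_2)$. Each of them, say $A$, has square zero, so $t\mapsto1+tA$ is a homomorphism $\G_a\to\SL_2$ with tangent vector $A$. This settles the case $\Sigma=\SL_2$.

In general, choose a maximal torus $T$. For each root $\alpha$ there is a homomorphism $\varphi_\alpha:\SL_2\to\Sigma$ which maps the upper unitriangular group isomorphically onto the root group of $\alpha$, and which restricts to the coroot $\alpha^\vee$ on the diagonal torus \cite[II, 1.2, 1.3]{ja}. Since $\Sigma$ is simply connected, the simple coroots identify $T$ with a product of copies of $\G_m$ \cite[II, 1.6]{ja}. So the sum of the images of the $d\varphi_\alpha$ contains $\Lie(T)$ and all root spaces, and hence equals $\Lie(\Sigma)$. Now compose the three homomorphisms above with the $\varphi_\alpha$.
\end{proof}

\subsection{Explicit curves}

Let $\Sigma$ and $u_1,\dots,u_d$ be as in Lemma \ref{lem:span}. Choose an integer $e>d$ prime to $p$ and distinct $e$-th roots of unity $\zeta_0,\dots,\zeta_d\in k$. Define $f:\A^1_k\to\Sigma$ by
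\begin{equation}\label{eq:f}
f(t)\Def u_1(b_1(t))\cdots u_d(b_d(t)),\qquad b_i(t)\Def\frac{(t^e-1)^2}{t-\zeta_i}\in k[t].
\end{equation}
When $\Sigma=\SL_l$ (with $d=0$ and $f=1$ if $l=1$), define also $\tilde f:\G_m\to\GL_l$ by
\begin{equation*}
\tilde f(t)\Def\diag(t^e,1,\dots,1)\cdot f(t).
\end{equation*}
The following result proves Theorem \ref{thm:main}(2) and (3).

\begin{thm}\label{thm:explicit}
For every $r>0$, the $\Sigma_{(r)}$-torsor $f^*\Sigma^{(-r)}\to\A^1_k$ and the $\GL_{l(r)}$-torsor $\tilde f^*\GL_l^{(-r)}\to\G_m$ are saturated.
\end{thm}

\begin{proof}
The polynomial $b_i$ has a simple zero at $\zeta_i$ and a double zero at $\zeta_j$ for $j\neq i$. In particular $f(\zeta_j)=1$ for all $j$. The differential of the group law at the identity is addition, so
\begin{equation*}
f'(\zeta_0)=0,\qquad f'(\zeta_i)=b_i'(\zeta_i)\,u_i'(0)\quad(1\le i\le d),
\end{equation*}
where $b_i'(\zeta_i)\neq0$. These vectors span $\Lie(\Sigma)$, and Proposition \ref{prop:criterion} gives the first assertion.

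Likewise $\tilde f(\zeta_j)=1$ and $\tilde f'(\zeta_j)=e\zeta_j^{-1}E+f'(\zeta_j)$, where $E\Def\diag(1,0,\dots,0)$. Taking $j=0$, we see that the span of these vectors contains $E$. It then contains all the $f'(\zeta_i)$, so it is $kE\oplus\Lie(\SL_l)=\Lie(\GL_l)$. Proposition \ref{prop:criterion} gives the second assertion.
\end{proof}

\begin{rem}
(1) The curves $f$ and $\tilde f$ do not depend on $r$. The torsors of Theorem \ref{thm:explicit} therefore form towers under Frobenius, and we obtain surjections
\begin{equation*}
\pi^N(\A^1_k)\twoheadrightarrow\varprojlim_r\Sigma_{(r)},\qquad
\pi^N(\G_m)\twoheadrightarrow\varprojlim_r\GL_{l(r)}
\end{equation*}
(cf.~\cite[Corollaries 4.15 and 4.19]{ot18}).\\
(2) Theorem \ref{thm:main}(2) also holds for a split simply connected semi-simple group over any perfect field $k_0$ of characteristic $p$. Indeed, the $u_i$ of Lemma \ref{lem:span} can then be taken over $k_0$. Choose distinct monic irreducible polynomials $P_1,\dots,P_d\in\F_p[t]$, and use $b_i=(P_1\cdots P_d)^2/P_i$ in (\ref{eq:f}), so that $f$ is defined over $k_0$. The proof above, with $\zeta_i$ a root of $P_i$ for $1\le i\le d$, shows that $f^*\Sigma^{(-r)}$ is saturated over an algebraic closure of $k_0$. A fortiori it does not reduce to a proper subgroup scheme over $k_0$.
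\end{rem}

\small
\begin{thebibliography}{99}

\bibitem{am76}
Artin, M., Milne, J. S.,
\textit{Duality in the flat cohomology of curves},
Invent. Math., Vol.~35 (1976), 111--129.

\bibitem{bm25}
Borne, N., Mammeri, M. R.,
\textit{Some consequences of Frobenius descent for torsors},
arXiv:2502.13528.

\bibitem{dg}
Demazure, M., Gabriel, P.,
\textit{Groupes alg\'ebriques, Tome I},
Masson, Paris; North-Holland, Amsterdam, 1970.

\bibitem{eh12}
Esnault, H., Hogadi, A.,
\textit{On the algebraic fundamental group of smooth varieties in characteristic $p>0$},
Trans. Amer. Math. Soc., Vol.~364 (2012), 2429--2442.

\bibitem{gi}
Giraud, J.,
\textit{Cohomologie non ab\'elienne},
Grundlehren Math. Wiss. 179, Springer-Verlag, 1971.

\bibitem{ha94}
Harbater, D.,
\textit{Abhyankar's conjecture on Galois groups over curves},
Invent. Math., Vol.~117 (1994), 1--25.

\bibitem{ja}
Jantzen, J. C.,
\textit{Representations of algebraic groups},
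Second Edition, Math. Surveys Monogr. 107, American Mathematical Society, 2003.

\bibitem{ma}
Matsumura, H.,
\textit{Commutative ring theory},
Cambridge University Press, 1986.

\bibitem{mi}
Milne, J. S.,
\textit{\'Etale cohomology},
Princeton University Press, 1980.

\bibitem{mu}
Mumford, D.,
\textit{Abelian varieties},
Oxford University Press, 1970.

\bibitem{no82}
Nori, M. V.,
\textit{The fundamental group-scheme},
Proc. Indian Acad. Sci. Math. Sci., Vol.~91 (1982), 73--122.

\bibitem{no94}
Nori, M. V.,
\textit{Unramified coverings of the affine line in positive characteristic},
Algebraic geometry and its applications, Springer, New York (1994), 209--212.

\bibitem{ot18}
Otabe, S.,
\textit{On a purely inseparable analogue of the Abhyankar conjecture for affine curves},
Compos. Math., Vol.~154 (2018); arXiv:1705.05979.

\bibitem{ot19}
Otabe, S.,
\textit{An embedding problem for finite local torsors over twisted curves},
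arXiv:1903.00726.

\bibitem{otz}
Otabe, S., Tonini, F., Zhang, L.,
\textit{A generalized Abhyankar's conjecture for simple Lie algebras in characteristic $p>5$},
arXiv:2003.03240.

\bibitem{ra94}
Raynaud, M.,
\textit{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar},
Invent. Math., Vol.~116 (1994), 425--462.

\bibitem{se90}
Serre, J.-P.,
\textit{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$},
C. R. Acad. Sci. Paris S\'er. I Math., Vol.~311 (1990), 341--346.

\bibitem{se92}
Serre, J.-P.,
\textit{Rev\^etements de courbes alg\'ebriques},
S\'eminaire Bourbaki, Exp. 749, Ast\'erisque, No.~206 (1992), 167--182.

\end{thebibliography}
\end{document}
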